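\documentclass[pre,10pt,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}

\title{L\'evy flights among nonhomogeneous traps: exact relaxation laws for power-law forces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A L\'evy flight of index $\alpha$, confined by a force of order $|x|^{\bar\gamma}$ and delayed by $\beta$-stable rests
of intensity $|x|^\theta$, is studied in any dimension. The long-time asymptotics of the distance between the entire
distribution and the stationary state is derived rigorously, for linear and nonlinear forces. It is controlled by
$\gamma=\bar\gamma-\beta\theta$. For $\beta<1$ the distance falls like $t^{-\beta}$ if $\gamma>1-\alpha/2$, like
$t^{-\beta}\ln t$ if $\gamma=1-\alpha/2$, and like $t^{-\beta(\alpha+\gamma-1)/(1-\gamma)}$ if $1-\alpha<\gamma<1-\alpha/2$.
In the Markovian case, $\beta=1$, the last law holds for all $1-\alpha<\gamma<1$. The amplitudes of the slow laws are
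evaluated and do not depend on the initial position. The relaxation of moments and the scaling form of the tail are also
found. The exponential relaxation reported earlier for the nonlinear oscillator with memory is shown to be impossible.
\end{abstract}

\maketitle

\section{Introduction}

A particle driven by a stable noise of index $0<\alpha<2$ can leave the bottom of a potential well in one long jump.
Its stationary state is therefore not of the Boltzmann type. It is a stable law for the harmonic force \cite{jes}, and it
has an algebraic tail, with a force-dependent exponent, in steeper \cite{che} and shallower \cite{dyb} wells. Traps add a
second source of slow behaviour. If the resting times have a stable distribution of index $\beta<1$, each exponentially
decaying mode turns into a Mittag-Leffler function \cite{met}. A medium in which the traps are unevenly distributed is
described by the equations \cite{sro14,sro15}
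\begin{eqnarray}
\label{model}
dy(\tau)&=&F(y)d\tau+\eta(d\tau)\nonumber\\
dt(\tau)&=&g(y)\xi(d\tau),
\end{eqnarray}
where $\tau$ is an operational time, $\eta$ is a symmetric $\alpha$-stable process, $\xi$ is an independent one-sided
$\beta$-stable process and $g$ measures the strength of trapping. The position at the physical time $t$ is
$x(t)=y(\tau(t))$, with $\tau(t)=\inf\{\tau:t(\tau)>t\}$.

The relaxation of this system, for power-law $F$ and $g$ in one dimension, was analysed by Srokowski \cite{sro15}.
After an approximate decoupling of the two equations, he expressed the amplitude of the far tail as a series of
Mittag-Leffler functions, which decays like $t^{-\beta}$. That calculation needs the effective force $F/g$ to be exactly
linear and does not give the bulk of the distribution. Nonlinear forces were simulated. The simulations suggested an
exponential relaxation of the variance for strong forces, and a gradual change of the slope of the whole tail for weak ones.
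The decoupling can in fact be made exact by using $g^\beta$ in place of $g$ \cite{kaz,sro16}, and we shall use that form.

In the mathematical literature the approach to equilibrium is described by inequalities. For Markovian L\'evy-driven
equations with a sublinear force, polynomial upper bounds follow from Lyapunov functions \cite{dfg,sap} and from semigroup
methods \cite{laf}. Lower bounds are known along sequences of times \cite{sap} and, by the work of Bre\v{s}ar and
Mijatovi\'c, at all times \cite{bm,bms}. These estimates can identify the exponent, up to a small loss, but they contain
undetermined constants. For equations with memory, decay estimates were obtained by the entropy method when the noise is
Gaussian \cite{kem}, and the effect of a random time on a given decay law was studied in Ref.~\cite{koc}. We are not aware of
an asymptotic equality for the distance to the stationary state of Eq.(\ref{model}) with a sublinear force, even without traps.

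In this paper we derive such equalities, in any dimension and with no restriction to the linear case. The main results are
Eq.(\ref{markov}) for the Markovian problem, Eq.(\ref{main}) and (\ref{strong}) for the problem with memory, and
Eq.(\ref{profile}) for the shape of the tail. The method combines two older ideas. One is the splitting of a Markov process
into independent cycles \cite{split}, which can be done at its jumps \cite{loc}. The other is the remainder term of the renewal
theorem \cite{rog}, whose operator version gives sharp mixing rates for intermittent maps \cite{sar}. We show that the input
of that theory can be evaluated exactly for Eq.(\ref{model}), from the stationary tail and the deterministic return of a distant
particle (Sec.II). The relaxation laws are obtained in Sec.III. Technical estimates are proved in the Appendices.

\section{The subordinated process and its stationary state}

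We work in $\mathbb R^d$ and start the particle at an arbitrary point $x_0$. The noise $\eta(\tau)$ has the characteristic
function $\exp(-\tau|k|^\alpha)$ and $\xi(\tau)$ has the Laplace transform $\exp(-\tau u^\beta)$, $0<\beta\le1$; for $\beta=1$,
$\xi(\tau)=\tau$. The sign $\sim$ means that the ratio of both sides tends to one, and $C,c$ are positive constants which may
change from line to line. We make three assumptions.

(i) $F$ is continuous, and $[F(x)-F(x')]\cdot(x-x')\le C|x-x'|^2$ on each bounded set. The function $g$ is positive and
continuous outside the origin; $g(0)$ is given any positive value.

(ii) For $|x|\to\infty$,
\begin{equation}
\label{ass}
x\cdot F(x)\sim-\lambda|x|^{\bar\gamma+1},\qquad g(x)\sim|x|^\theta\qquad(\lambda>0,\ \bar\gamma>1-\alpha).
\end{equation}

(iii) Near the origin either $g$ is bounded, or $g^\beta=O(|x|^{-\zeta})$ with $0<\zeta<\min(d,\alpha)$ and $F=o(|x|^{1-\alpha})$.

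\noindent
The force need not be symmetric or derived from a potential. The pure power laws of Ref.~\cite{sro15} are included if
$\bar\gamma>\max(0,1-\alpha)$ and $\beta\theta>-\min(d,\alpha)$; the other exponents allowed by (ii) require smoothing at the
origin. We write
\begin{equation}
\label{expo}
w=g^\beta,\qquad \gamma=\bar\gamma-\beta\theta,\qquad a=1-\gamma,\qquad \mu=\alpha+\gamma-1=\alpha-a.
\end{equation}
Moreover, $W_r(x)=(1+|x|)^r$ and, for a signed measure $\omega$, $\omega(\phi)=\int\phi\,d\omega$ and
$\|\omega\|_r=\int W_r\,d|\omega|$. For densities, $\|\cdot\|_0$ is the $L^1$ norm.

By (i), the ordinary differential equation for $y-\eta$ has a unique solution, which does not explode (Appendix A).
Thus $y$ is a strong Markov process with the generator $L=F\cdot\nabla+\Delta_\alpha$, where $\Delta_\alpha=-(-\Delta)^{\alpha/2}$.
Its jump intensity is $J(x,x')\propto|x-x'|^{-d-\alpha}$, and jumps longer than $R$ occur at the rate $bR^{-\alpha}$, where
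\begin{equation}
\label{b}
b=\frac{2^\alpha\,\Gamma\big((d+\alpha)/2\big)}{\Gamma(d/2)\,\Gamma(1-\alpha/2)}.
\end{equation}

We first recall the exact decoupling \cite{kaz,sro16}. Let $A(\tau)=\int_0^\tau w(y(\tau'))d\tau'$ and $z(s)=y(A^{-1}(s))$.
The process $z$ is Markovian, with the generator $w^{-1}L$; its transition kernel is denoted by $P_s$. For a given path $y$,
the increments of $t(\tau)$ are independent and have the Laplace transforms $\exp(-u^\beta\Delta A)$. Hence $t(\tau)$ can be
represented as an independent copy of $\xi$ evaluated at $A(\tau)$, and the law of $x(t)$ is
\begin{equation}
\label{sub}
p_t=\int_0^\infty P_s(x_0,\cdot)\,h(s,t)\,ds,\qquad h(s,t)=t^{-\beta}h_\beta(s/t^\beta).
\end{equation}
Here $h$ is the density of the inverse subordinator, whose Laplace transform in $t$ is $u^{\beta-1}\exp(-su^\beta)$.
For $\beta=1$, $h_1(s)=\delta(s-1)$. For $\beta<1$, $h_\beta$ is the $M$-Wright function. It is bounded and continuous, and \cite{mai}
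\begin{equation}
\label{wright}
h_\beta(0)=\frac1{\Gamma(1-\beta)},\qquad\int_0^\infty s^{-\kappa}h_\beta(s)ds=\frac{\Gamma(1-\kappa)}{\Gamma(1-\beta\kappa)}\quad(\kappa<1).
\end{equation}
The approximate system of Ref.~\cite{sro15} has the same form with $w=g$. Our results apply to it after replacing $g^\beta$ by $g$
and $\beta\theta$ by $\theta$.

Next we cut the trajectory into independent cycles. Let $\nu$ be the uniform distribution on the unit ball and put
\begin{equation}
\label{k}
k(x)=\epsilon_0|x|^{-d-\alpha}\min\{1,w(x)\}\quad(|x|\ge1),\qquad k(x)=0\quad(|x|<1).
\end{equation}
If $\epsilon_0>0$ is small, $k(x)\nu(dx')\le J(x,x')dx'$. We mark a jump $x\to x'$ with the probability equal to the ratio of these
two measures. Marked jumps have the intensity $k(y)d\tau\,\nu(dx')$. After each of them the particle therefore starts afresh from
$\nu$, independently of its past. Let $T$ be the operational time of the first marked jump, $\Theta=A(T)$, and let
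$Q_s(x,\cdot)={\rm Prob}_x(z(s)\in\cdot\,,\ \Theta>s)$ be the semigroup of the particles not yet renewed. In Appendix A we prove
that, for every $0<p<\alpha$,
\begin{equation}
\label{lyap}
Q_sW_p\le CW_p,\qquad\int_0^\infty Q_sW_{p-a}\,ds\le CW_p,
\end{equation}
and also that ${\mathbb E}_\nu T<\infty$ and $\Theta<\infty$ almost surely. In particular, $A$ is finite and increases to infinity.

The stationary law of $y$ is the normalised occupation measure of a cycle \cite{asm},
$\Pi_0(\phi)={\mathbb E}_\nu\int_0^T\phi(y)d\tau/{\mathbb E}_\nu T$. Since both ends of a cycle have the law $\nu$, Dynkin's
formula gives $\Pi_0(L\phi)=0$ for smooth $\phi$ which are constant outside a compact set. Take
$\phi_R(x)=\int_0^{|x|/R}\psi(\rho)d\rho$, where $\psi\ge0$ is smooth and has a compact support in $(0,\infty)$. The function
$\Delta_\alpha\phi_1$ is bounded and continuous, and $\Delta_\alpha\phi_R(x)=R^{-\alpha}(\Delta_\alpha\phi_1)(x/R)$. By dominated
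convergence, $R^\alpha\Pi_0(\Delta_\alpha\phi_R)\to\Delta_\alpha\phi_1(0)$ for $R\to\infty$, and $\Pi_0(L\phi_R)=0$ becomes
\begin{equation}
\label{test}
\frac\lambda R\int\psi(|x|/R)\,|x|^{\bar\gamma}\,\Pi_0(dx)\sim bR^{-\alpha}\int_0^\infty\psi(\rho)\rho^{-\alpha}d\rho .
\end{equation}
As $\psi$ is arbitrary, the measure $w\Pi_0$ of the shell $R<|x|\le2R$ is asymptotic to $(b/\lambda)\int_R^{2R}\rho^{-\mu-1}d\rho$.
Summation over dyadic shells shows that $\Pi_0(w)$, and hence the mean cycle length $M={\mathbb E}_\nu\Theta$, is finite
if and only if $\mu>0$. From now on we assume that $\mu>0$ and $0\le r<\mu$. The stationary law of $z(s)$, and of $x(t)$, is then
\begin{equation}
\label{stat}
\Pi=\frac1M\int_0^\infty\nu Q_s\,ds=\frac{w\,\Pi_0}{\Pi_0(w)},\qquad
\Pi(|x|>R)\sim BR^{-\mu},\qquad B=\frac{b}{\lambda\mu\,\Pi_0(w)}.
\end{equation}
For $d=1$ this confirms the tails found in Refs.~\cite{che,dyb,sro15}. For uniform traps, $g=1$, we have $B=b/(\lambda\mu)$.

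The relaxation will be determined by those particles of the stationary ensemble which have not been renewed up to the time $s$,
\begin{equation}
\label{old}
\Pi Q_s=\frac1M\int_s^\infty\nu Q_{s'}\,ds'\le\Pi,\qquad n_r(s)=\Pi Q_s(W_r).
\end{equation}
In the rest of this section we evaluate this measure for a sublinear effective force, $a>0$. We put
\begin{equation}
\label{kappa}
\ell=\ell(s)=(\lambda as)^{1/a},\qquad\kappa_r=\frac{\mu-r}{a}=\frac{\alpha+\gamma-1-r}{1-\gamma};
\end{equation}
$\ell(s)$ is the distance from which the effective force brings a particle back in the time $s$. A consequence of
Eq.(\ref{lyap}), also proved in Appendix A, is
\begin{equation}
\label{decay}
Q_sW_q\le Cs^{-(p-q)/a}W_p\qquad(a\le p<\alpha,\ 0\le q\le p).
\end{equation}

Let $s\to\infty$ and let the starting point satisfy $|x|/\ell\to\rho\in(0,\infty)$. Fix a small $\delta>0$. Choose a smooth
non-decreasing function $\phi$, constant near zero and near infinity, with $\phi(\rho')=\rho'^a$ on $[\delta,2\rho]$, and let
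$\sigma$ be the exit time of $z$ from the shell $\delta\ell<|x|<2\rho\ell$. In this shell the force contributes
$-[1+o(1)]/s$ to $w^{-1}L\phi(|x|/\ell)$. The contribution of the jumps, the variance rate of the martingale part of
$\phi(|z|/\ell)$, and the renewal rate $k/w$ are all $O(\ell^{-\alpha-\beta\theta})$. They are negligible over the time $s$, because
$s\ell^{-\alpha-\beta\theta}\propto\ell^{1-\alpha-\bar\gamma}\to0$. Doob's inequality gives
\begin{equation}
\label{lln}
\sup_{s'\le\min(s,\sigma)}\big|\phi(|z(s')|/\ell)-\rho^a+s'/s\big|\to0
\end{equation}
in probability. At the time $\sigma$, however, $\phi\le\delta^a$ or $\phi\ge(2\rho)^a$. With a probability tending to one, there is
therefore neither an exit nor a renewal up to the time $s\min(1,\rho^a-2\delta^a)$.

If $\rho>1$, we conclude that $Q_s1(x)\to1$ and $|z(s)|/\ell\to(\rho^a-1)^{1/a}$ in probability. If $\rho<1$, then at the time
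$(\rho^a-2\delta^a)s$ we have $|z|^a\le3\delta^a\ell^a$ with a probability tending to one. By Eq.(\ref{decay}) with $p=a$ and $q=0$,
such a particle avoids renewal during the remaining time with a probability at most $C\delta^a/(1-\rho^a)$. Since $\delta$ is
arbitrary, $Q_s1(x)\to0$.

Both limits hold along any sequence of starting points, so they are uniform on compact sets of $\rho\ne1$. We integrate them
against $\ell^\mu\Pi(dx)$, which tends to $\mu B\rho^{-\mu-1}d\rho$. The points $|x|>\ell/\delta$ contribute $O(\delta^\mu)$. The points
$|x|<\delta\ell$ contribute $O(\delta^{p-\mu})$, by Eq.(\ref{decay}) with $q=0$ and $\max(a,\mu)<p<\alpha$. Hence the distribution of
$|x|/\ell$ under $\ell^\mu\Pi Q_s$ converges weakly to an atomless measure of total mass $B$, with
\begin{equation}
\label{oldtail}
\ell^\mu\,\Pi Q_s(|x|>\rho\ell)\to B(1+\rho^a)^{-\kappa_0}.
\end{equation}
The bound $\Pi Q_s\le\Pi$ makes the moments of order $r<\mu$ uniformly integrable. Their limits are Euler beta integrals, and we obtain
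\begin{equation}
\label{nr}
n_r(s)\sim c_rs^{-\kappa_r},\qquad
c_r=\frac{B}{(\lambda a)^{\kappa_r}}\,\frac{\Gamma(1+r/a)\,\Gamma(\kappa_r)}{\Gamma(\kappa_0)} .
\end{equation}
The absence of an atom at zero also implies $\Pi Q_s(|x|\le R)=o(s^{-\kappa_0})$ for each fixed $R$.

\section{Relaxation laws}

Let $U_{x_0}(s)$ be the density of renewals at the time $s$ for a particle started at $x_0$, and $v_{x_0}=U_{x_0}-1/M$.
Conditioning on the last renewal gives $P_s(x_0,\cdot)=Q_s(x_0,\cdot)+\int_0^sU_{x_0}(s-s')\nu Q_{s'}ds'$. Subtracting $\Pi$ and using
Eq.(\ref{old}), we get an identity valid for either sign of $a$,
\begin{equation}
\label{dec}
P_s(x_0,\cdot)-\Pi=Q_s(x_0,\cdot)-\Pi Q_s+\int_0^sv_{x_0}(s-s')\,\nu Q_{s'}\,ds' .
\end{equation}

For $\beta<1$ we need two standard rules for passing to the physical time (compare Ref.~\cite{koc}). First, suppose that
$\|P_s(x_0,\cdot)-\Pi\|_r$ is integrable over $s$. Dominated convergence in Eq.(\ref{sub}) then yields
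\begin{equation}
\label{D}
\big\|\Gamma(1-\beta)\,t^\beta(p_t-\Pi)-D\big\|_r\to0,\qquad D=\int_0^\infty[P_s(x_0,\cdot)-\Pi]\,ds .
\end{equation}
The measure $D$ is never zero. Indeed, $D-DP_s=\int_0^s[P_{s'}(x_0,\cdot)-\Pi]ds'$. If $D$ vanished, division by $s$ and the limit
$s\to0$ would show that $\Pi$ is concentrated at $x_0$, contrary to Eq.(\ref{stat}).

Second, let $\phi$ be bounded and $s^\kappa\phi(s)\to K\ge0$, where $0<\kappa\le1$. Then
\begin{equation}
\label{abel}
\int_0^\infty\phi(s)h(s,t)ds=[K+o(1)]\times
\begin{cases}
\dfrac{\Gamma(1-\kappa)}{\Gamma(1-\beta\kappa)}\,t^{-\beta\kappa}&(\kappa<1)\\[3mm]
\dfrac{\beta}{\Gamma(1-\beta)}\,t^{-\beta}\ln t&(\kappa=1).
\end{cases}
\end{equation}
The first line follows from Eq.(\ref{wright}) by rescaling $s$ and dominated convergence. In the second line the logarithm comes
from $1/\delta<s<\delta t^\beta$, where $s\phi$ is close to $K$ and $t^\beta h$ to $h_\beta(0)$; the other values of $s$ give $O(t^{-\beta})$.

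\subsection{Sublinear case}

Let $\gamma<1$. In Appendix B we show that $v_{x_0}$ is bounded and
\begin{equation}
\label{ren}
v_{x_0}(s)\sim n_0(s)/M .
\end{equation}
The first term on the right of Eq.(\ref{dec}) has the norm $o(s^{-\kappa_r})$, by Eq.(\ref{decay}) with $q=r$ and
$\max(a,\mu)<p<\alpha$. We divide the integral into three parts, using a large fixed number $s_0$.

For $s'<s/2$, the ratio $v_{x_0}(s-s')/n_0(s)$ is bounded and tends to $1/M$ for each $s'$. Since $\|\nu Q_{s'}\|_r$ is integrable,
this part equals $n_0(s)\Pi$ up to an error of the norm $o(n_0(s))$. For $s/2<s'<s-s_0$, the norm does not exceed
$Mn_r(s/2)\sup_{s'\ge s_0}|v_{x_0}(s')|$, and the supremum vanishes when $s_0\to\infty$. For $s'>s-s_0$, the norm is at most
$C[n_r(s-s_0)-n_r(s)]=o(s^{-\kappa_r})$. Altogether,
\begin{equation}
\label{expan}
\big\|P_s(x_0,\cdot)-\Pi+\Pi Q_s-n_0(s)\Pi\big\|_r=o(s^{-\kappa_r}).
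\end{equation}
To the leading order, the distribution lacks the stationary particles whose cycle began more than a time $s$ ago, and their mass
is spread in proportion to $\Pi$.

For $r>0$ the term $n_0\Pi$ is negligible, since $\kappa_0>\kappa_r$, and the distance to $\Pi$ is asymptotic to $n_r$. For $r=0$ we use
the inequalities
\begin{equation}
\label{two}
2\big[N(|x|>R)-N(1)\Pi(|x|>R)\big]\le\|N-N(1)\Pi\|_0\le2N(1),
\end{equation}
valid for any finite positive measure $N$. For $N=\Pi Q_s$ the relative mass of each ball tends to zero, so the distance is
asymptotic to $2n_0$. This proves the first result.

{\it For $\beta=1$, $1-\alpha<\gamma<1$, $0\le r<\mu$ and every $x_0$,}
\begin{equation}
\label{markov}
\|p_t-\Pi\|_r\sim K_r\,t^{-\kappa_r},\qquad
K_r=(1+\delta_{r0})\,\frac{b}{\lambda\mu\,\Pi_0(w)}\,\frac{\Gamma(1+r/a)\,\Gamma(\kappa_r)}{\Gamma(\kappa_0)\,(\lambda a)^{\kappa_r}},
\end{equation}
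where $\delta_{r0}$ is the Kronecker symbol. For the ordinary L\'evy flight in a shallow well, $\Pi_0(w)=1$. The amplitude is then
fully explicit, and it depends neither on the initial position nor on the form of the force in any bounded region.

For $\beta<1$ and $\kappa_r>1$, Eq.(\ref{expan}) shows that Eq.(\ref{D}) applies. For $\kappa_r\le1$ we integrate the expansion
(\ref{expan}) against $h(s,t)$ and put $N_t=\int\Pi Q_s\,h(s,t)ds$. Eq.(\ref{abel}) with $K=c_r$ gives $N_t(W_r)$. The same equation
with $K=0$ shows that the remainder, $N_t(|x|\le R)$ and, if $r>0$, $N_t(1)$ are of a smaller order. The argument used for
$\Pi Q_s$ therefore applies to $N_t$. The condition $\kappa_r>1$ means $r<\alpha+2\gamma-2$, and we arrive at the second result.

{\it For $0<\beta<1$, $1-\alpha<\gamma<1$, $0\le r<\mu$ and every $x_0$,}
\begin{equation}
\label{main}
\|p_t-\Pi\|_r\sim
\begin{cases}
\dfrac{\|D\|_r}{\Gamma(1-\beta)}\;t^{-\beta}&(r<\alpha+2\gamma-2)\\[3mm]
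\dfrac{\beta K_r}{\Gamma(1-\beta)}\;t^{-\beta}\ln t&(r=\alpha+2\gamma-2)\\[3mm]
\dfrac{K_r\,\Gamma(1-\kappa_r)}{\Gamma(1-\beta\kappa_r)}\;t^{-\beta\kappa_r}&(r>\alpha+2\gamma-2),
\end{cases}
\end{equation}
{\it where $K_r$ is given by Eq.(\ref{markov}) and $0<\|D\|_r<\infty$.}

If $r>0$, the leading part of $\Pi-p_t$ in Eq.(\ref{markov}) and in the last two lines of Eq.(\ref{main}) is a positive measure whose
norm is carried by large $|x|$. The same expressions thus give the asymptotics of the moment deficit,
$\langle|x|^r\rangle(\infty)-\langle|x|^r\rangle(t)$.

For $r=0$ the transition in Eq.(\ref{main}) occurs at $\gamma=1-\alpha/2$. Below this value the law $t^{-\beta}$, characteristic of the
Mittag-Leffler function, fails. The traps alone can cause the transition. For the harmonic force, $\bar\gamma=1$, the distance falls
like $t^{-\beta}$ if $0<\beta\theta<\alpha/2$, but like $t^{-(\alpha/\theta-\beta)}$ if $\alpha/2<\beta\theta<\alpha$.

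Eq.(\ref{expan}) also determines the shape of the tail. Let $\ell_t=(\lambda at^\beta)^{1/a}$ and choose $r<\mu$ so large that
$\kappa_r<1$. After the integration against $h$, the remainder assigns to the region $|x|>\rho\ell_t$ the mass
$o(t^{-\beta\kappa_r}\ell_t^{-r})=o(\ell_t^{-\mu})$. The term $N_t(1)\Pi$ also contributes $o(\ell_t^{-\mu})$. The term $N_t$ follows from
Eq.(\ref{oldtail}) by dominated convergence, because $\Pi Q_s\le\Pi$. For all $0<\beta\le1$ and $\rho>0$ we get
\begin{equation}
\label{profile}
\lim_{t\to\infty}\frac{p_t(|x|>\rho\ell_t)}{\Pi(|x|>\rho\ell_t)}=1-\int_0^\infty\Big(1+\frac s{\rho^a}\Big)^{-\kappa_0}h_\beta(s)\,ds .
\end{equation}
The right-hand side tends to one for $\rho\to0$ and behaves like $\kappa_0\rho^{-a}/\Gamma(1+\beta)$ for $\rho\to\infty$. In the scaling
limit, the cumulative tail therefore has the stationary exponent $\mu$ well inside $\ell_t$ and the free exponent $\mu+a=\alpha$ well
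outside it. The passage of this crossover through a fixed window of $x$ offers an explanation of the drifting slope observed in
Ref.~\cite{sro15}.

\subsection{Linear and superlinear case}

Let $\gamma\ge1$, so that $W_{p-a}\ge W_p$. The first inequality (\ref{lyap}) gives $Q_sW_p\le CQ_{s'}W_p$ for $s'\le s$, and the second
one then gives $sQ_sW_p\le CW_p$. By the semigroup property, $Q_sW_p\le C{\rm e}^{-cs}W_p$. For $r<\mu=\alpha-a$ we can choose
$0<p<\alpha$ with $p-a\ge r$, and then
\begin{equation}
\label{expQ}
\int_s^\infty Q_{s'}W_r\,ds'\le CQ_sW_p\le C{\rm e}^{-cs}W_p .
\end{equation}
Thus $\|Q_s(x_0,\cdot)\|_r$, $\|\nu Q_s\|_r$ and $n_r(s)$ are integrable with a weight ${\rm e}^{cs}$ for some $c>0$. So is $|v_{x_0}|$
(Appendix B), and Eq.(\ref{dec}) yields
\begin{equation}
\label{expm}
\int_0^\infty{\rm e}^{cs}\,\|P_s(x_0,\cdot)-\Pi\|_r\,ds<\infty .
\end{equation}
Exponential convergence is the familiar behaviour of the Markovian problem \cite{sap,laf}. With memory, Eq.(\ref{D}) gives the third result.

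{\it For $0<\beta<1$, $\gamma\ge1$, $0\le r<\mu$ and every $x_0$,}
\begin{equation}
\label{strong}
\|p_t-\Pi\|_r\sim\frac{\|D\|_r}{\Gamma(1-\beta)}\,t^{-\beta},\qquad0<\|D\|_r<\infty .
\end{equation}
The exponent found in Ref.~\cite{sro15} for the far tail in the linear case thus governs the whole distribution, and it remains the
same for all steeper forces.

A particular average might still decay faster than the norm. Consider $\chi(t)=\Pi(O)-p_t(O)$ for an observable $|O|\le CW_r$.
We claim that {\it if $\chi(t)$ falls faster than every power of $t$, it vanishes identically.}

To prove this, let $\phi(s)=\Pi(O)-P_sO(x_0)$ and $G(q)=q\bar\phi(q)$, where the bar denotes the Laplace transform. By Eq.(\ref{expm}),
$G$ is analytic for ${\rm Re}\,q>-c$, and $|G(q)|\le C|q|$ for ${\rm Re}\,q\ge0$. Eq.(\ref{sub}) gives, for small $u>0$,
\begin{equation}
\label{nogo}
u\bar\chi(u)=G(u^\beta)=\sum_{n\ge1}G_nu^{n\beta}.
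\end{equation}
Under our hypothesis, the left-hand side has an asymptotic expansion in integer powers of $u$. Hence $G_n=0$ unless $n\beta$ is an
integer, and $G=0$ if $\beta$ is irrational. If $\beta$ is rational with the denominator $n_*\ge2$ in lowest terms, then near zero $G$ is
invariant under the rotation by $2\pi/n_*$. The rotated right half-planes cover the plane, so $G$ extends to an entire function bounded
by $C|q|$. By Liouville's theorem $G=G_1q$, and $G_1=0$ because $\beta$ is not an integer. Therefore $\phi=0$ almost everywhere and $\chi=0$.

The simulations of the variance in Ref.~\cite{sro15} have $\gamma>1$ and $\mu>2$, so this statement applies to them with $O=x^2$.
The exponential fall seen there cannot be the asymptotic behaviour.

In one nonlinear example the amplitude is elementary. Take $d=\alpha=1$, $F=-x^3$ and $g=1$. The stationary density is
$1/[\pi(1-x^2+x^4)]$ and has unit variance \cite{che}. The function $V=\frac12\ln(1+x^2)$ has the harmonic extension
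$\frac12\ln[x^2+(1+x')^2]$ to the half-plane $x'>0$. Its normal derivative is $\Delta_1V=1/(1+x^2)$, whence $LV=1-x^2$. Dynkin's
formula gives $-D(x^2)=\Pi(V)-V(x_0)$, and $\Pi(V)$ is evaluated by residues. For $0<\beta<1$ we get
\begin{equation}
\label{quartic}
1-\langle x^2\rangle(t)=\Big[\frac{\ln3}2-\frac{\pi}{6\sqrt3}-\frac12\ln(1+x_0^2)+o(1)\Big]\frac{t^{-\beta}}{\Gamma(1-\beta)} ,
\end{equation}
and the constant is positive for $x_0=0$.

\section{Summary and conclusions}

We have determined how a confined L\'evy flight with position-dependent trapping approaches its stationary state. The results concern
the entire distribution, hold in any dimension and require the power-law form of the force and of the trap intensity only at large
distances. Both functions enter the relaxation exponent through the combination $\gamma=\bar\gamma-\beta\theta$.

Two mechanisms compete. For $\gamma>1-\alpha/2$ the long rests prevail. The distance then falls like $t^{-\beta}$ however steep the
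force is, and the leading correction to the stationary state retains the memory of the initial position. For $\gamma<1-\alpha/2$ the slow
return after a long jump prevails. The exponent is then smaller, it varies continuously with $\alpha$ and $\gamma$, and the amplitude is
fixed by the stationary tail alone. A logarithmic factor appears at the transition. Without memory only the second mechanism is present,
and Eq.(\ref{markov}) replaces the known polynomial bounds by an asymptotic equality.

The analysis is asymptotic in time, and the measure $D$ and the normalisation $\Pi_0(w)$ have no closed form in general. We have not treated
$\bar\gamma\le1-\alpha$, where the noise is at least as important as the force at large distances and the return is no longer deterministic.

\section*{APPENDIX A}

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we prove the estimates (\ref{lyap}) and (\ref{decay}).

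Let $V_p=(1+|x|^2)^{p/2}$, $0<p<\alpha$. Separating the jumps shorter and longer than $(1+|x|)/2$ gives
$|\Delta_\alpha V_p|\le CW_{p-\alpha}$. On the other hand, $F\cdot\nabla V_p\sim-\lambda p|x|^{p+\bar\gamma-1}$, and this term dominates
since $\bar\gamma>1-\alpha$. Hence $LV_p\le-cW_{p+\bar\gamma-1}$ outside a ball of some radius $R_0>3$. In particular, $LV_p$ is bounded
above, which excludes an explosion.

Take a smooth $\psi\ge0$, not identically zero, supported in $2\le|x|\le3$. Then $L\psi\ge0$ outside its support and $L\psi\ge c$ on the
unit ball. Put $V=V_p-C_1\psi+C_2$. We choose $C_1$ so that $LV\le-1$ on the unit ball. On the set $1\le|x|\le R_0$, $LV$ is bounded and
$k$ is bounded away from zero; moreover, $\nu(V)\ge C_2$. For a large $C_2$ we thus have $cW_p\le V\le CW_p$ and
\begin{equation}
\label{A1}
LV-k\,\nu(V)\le-cW_{p+\bar\gamma-1}
\end{equation}
everywhere. The left-hand side is the drift of $V(y(\tau)){\bf 1}_{\tau<T}$. Therefore
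$V(y(\tau)){\bf 1}_{\tau<T}+c\int_0^{\min(\tau,T)}W_{p+\bar\gamma-1}(y)d\tau'$ is a non-negative supermartingale. Stopping it at $A^{-1}(s)$
gives the first inequality (\ref{lyap}), and the limit $\tau\to\infty$ gives
\begin{equation}
\label{A2}
{\mathbb E}_x\int_0^TW_{p+\bar\gamma-1}(y)\,d\tau\le CW_p(x).
\end{equation}
The choice $p\ge1-\bar\gamma$ shows that ${\mathbb E}_xT$ and ${\mathbb E}_\nu T$ are finite. The integral in Eq.(\ref{lyap}) equals
${\mathbb E}_x\int_0^T(wW_{p-a})(y)d\tau$, and $\beta\theta-a=\bar\gamma-1$. If $w$ is bounded near the origin, the second inequality
(\ref{lyap}) thus follows from Eq.(\ref{A2}).

If $w$ is unbounded, it remains to show that, for some $\delta>0$,
\begin{equation}
\label{A3}
{\mathbb E}_x\int_0^T|y|^{-\zeta}{\bf 1}_{|y|\le\delta}\,d\tau\le CW_p(x).
\end{equation}
The Fourier transform of a power of $|x|$ \cite{lan} gives, in the sense of distributions,
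\begin{equation}
\label{A4}
\Delta_\alpha|x|^{\alpha-\zeta}=c_\zeta|x|^{-\zeta},\qquad
c_\zeta=-\frac{2^\alpha\,\Gamma(\zeta/2)\,\Gamma\big((d+\alpha-\zeta)/2\big)}{\Gamma\big((d-\zeta)/2\big)\,\Gamma\big((\zeta-\alpha)/2\big)},
\end{equation}
and $c_\zeta>0$ for $0<\zeta<\min(d,\alpha)$. Let $Y_\epsilon$ be the convolution of $|x|^{\alpha-\zeta}$ with a radial mollifier supported
in $|x|\le\epsilon$. Then $\Delta_\alpha Y_\epsilon\ge c_\zeta(|x|+\epsilon)^{-\zeta}$. Scaling and $\nabla Y_\epsilon(0)=0$ give
$|\nabla Y_\epsilon|\le C|x|(|x|+\epsilon)^{\alpha-\zeta-2}$. Since $F=o(|x|^{1-\alpha})$, there is $\delta<1/2$, independent of $\epsilon$,
such that $LY_\epsilon\ge\frac12c_\zeta(|x|+\epsilon)^{-\zeta}$ for $|x|\le\delta$. Multiply $Y_\epsilon$ by a smooth, compactly supported
function $\varphi$ equal to one on the unit ball. Uniformly in $\epsilon\le\delta/2$, we get
\begin{equation}
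\label{A5}
L(\varphi Y_\epsilon)\ge\tfrac12c_\zeta(|x|+\epsilon)^{-\zeta}{\bf 1}_{|x|\le\delta}-CW_{-d-\alpha}.
\end{equation}
The functions $\varphi Y_\epsilon$ are uniformly bounded and $W_{-d-\alpha}\le W_{p+\bar\gamma-1}$. Dynkin's formula, Eq.(\ref{A2}) and the
monotone limit $\epsilon\to0$ give Eq.(\ref{A3}). Since the path is bounded on $[0,T]$, we also conclude that $\Theta<\infty$.

Finally, let $a>0$ and $a\le p<\alpha$. For $s'\le s$ we have $Q_sW_{p-a}\le CQ_{s'}W_{p-a}$, by the first inequality (\ref{lyap}) if $p>a$
and trivially if $p=a$. Integration over $s'$ yields $sQ_sW_{p-a}\le CW_p$. This is Eq.(\ref{decay}) for $q=p-a$, and H\"older's inequality
extends it to $p-a\le q\le p$. For a general $q$, let $n$ be the integer part of $(p-q)/a$. We write $Q_s$ as a product of $n+1$ equal
factors and apply the bound just proved along the exponents $q,q+a,\dots,q+na,p$.

\section*{APPENDIX B}

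\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

Here we derive the properties of the renewal density used in Sec.III. Results of this type are classical \cite{rog}; we give a proof of
the version we need. A star denotes the convolution on $[0,\infty)$, and densities may be modified on null sets.

Let $H_x(s)=Q_s1(x)$ be the probability that $\Theta>s$. The density of $\Theta$ is $f_x(s)=Q_s(k/w)(x)\le\epsilon_0H_x(s)$. The symbols
$H$, $f$, $U$ and $v=U-1/M$, without an index, refer to the initial law $\nu$; thus $n_0(s)=M^{-1}\int_s^\infty H$. The function $j=H-f$ is
bounded and integrable, and
\begin{equation}
\label{B1}
1+\bar j(u)=(1+1/u)\,[1-\bar f(u)] .
\end{equation}
This expression equals $M$ at $u=0$ and has no zeros for ${\rm Re}\,u\ge0$. The Paley-Wiener theorem \cite{gls} states that for such an
integrable $j$ there is an integrable $m$ with $(1+\bar j)(1+\bar m)=1$. The function $m=-j-j*m$ is bounded. From
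$1+\bar U=1/(1-\bar f)=(1+1/u)(1+\bar m)$ and $1+\bar m(0)=1/M$, together with $U_{x_0}=f_{x_0}+f_{x_0}*U$, we obtain
\begin{equation}
\label{B2}
v(s)=m(s)-\int_s^\infty m(s')ds',\qquad v_{x_0}=f_{x_0}-H_{x_0}/M+f_{x_0}*v .
\end{equation}
Both functions are bounded.

If $a\le0$, then $H$ and $H_{x_0}$ decay exponentially. The transform $\bar j$ is analytic in a larger half-plane and vanishes there at
infinity. Hence $1+\bar j$ has no zeros for ${\rm Re}\,u\ge-c$ if $c$ is small. The same theorem, applied to ${\rm e}^{cs}j(s)$, shows that
${\rm e}^{cs}m(s)$ is integrable. By Eq.(\ref{B2}), so is ${\rm e}^{cs}v_{x_0}(s)$.

Now let $a>0$ and write $\kappa=\kappa_0$. By monotonicity and Eq.(\ref{nr}), $H(s)\le2Mn_0(s/2)/s=O(s^{-1-\kappa})$, and $j$ obeys the same
bound. Differentiation of $1+\bar m=1/(1+\bar j)$ gives
\begin{equation}
\label{B3}
s\,m=-s\,j-(s\,j)*m_2,\qquad m_2=2m+m*m .
\end{equation}
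Let $m^*(s)$ be the essential supremum of $|m|$ on $[s,\infty)$. The function $m_2$ is integrable and $|m_2(s)|\le Cm^*(s/2)$. We split the
convolution in Eq.(\ref{B3}) at $s/2$ and use $\int_0^{s/2}s'|j(s')|ds'=o(s)$. This yields
\begin{equation}
\label{B4}
m^*(s)\le Cs^{-1-\kappa}+o(1)\,m^*(s/4).
\end{equation}
The locally bounded function $Z(s)=s^{1+\kappa}m^*(s)$ therefore satisfies $Z(s)\le C+Z(s/4)/2$ for large $s$, so it is bounded.
Eq.(\ref{B2}) now implies
\begin{equation}
\label{B5}
v(s)=O(s^{-\kappa}),\qquad|v(s-s')-v(s)|\le C(1+s')s^{-1-\kappa}\quad(0\le s'\le s/2).
\end{equation}

The identity $H+H*U=1$ is equivalent to $H*v=n_0-H$. By Eq.(\ref{B5}), the part $s'<s/2$ of $\int_0^sH(s')v(s-s')ds'$ equals
$Mv(s)+o(s^{-\kappa})$, because $\int_0^{s/2}(1+s')H(s')ds'=o(s)$. The other part is at most
$Cs^{-1-\kappa}\int_0^{s/2}|v|=o(s^{-\kappa})$. Hence $v(s)\sim n_0(s)/M$.

Lastly, $H_{x_0}$ and $f_{x_0}$ are $o(s^{-\kappa})$, by Eq.(\ref{decay}) with $q=0$ and $\max(a,\mu)<p<\alpha$. In
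$\int_0^sf_{x_0}(s')v(s-s')ds'$ the part $s'<s/2$ is asymptotic to $v(s)$, by dominated convergence, and the other part is at most
$CH_{x_0}(s/2)$. The second equation (\ref{B2}) then gives Eq.(\ref{ren}).

\begin{thebibliography}{99}

\bibitem{jes} S. Jespersen, R. Metzler, and H. C. Fogedby, Phys. Rev. E {\bf 59}, 2736 (1999).

\bibitem{che} A. V. Chechkin, V. Yu. Gonchar, J. Klafter, R. Metzler, and L. V. Tanatarov, Chem. Phys. {\bf 284}, 233 (2002);
J. Stat. Phys. {\bf 115}, 1505 (2004).

\bibitem{dyb} B. Dybiec, I. M. Sokolov, and A. V. Chechkin, J. Stat. Mech. P07008 (2010), arXiv:1005.0772.

\bibitem{met} R. Metzler and J. Klafter, Phys. Rep. {\bf 339}, 1 (2000).

\bibitem{sro14} T. Srokowski, Phys. Rev. E {\bf 89}, 030102(R) (2014).

\bibitem{sro15} T. Srokowski, {\it L\'evy flights and nonhomogenous memory effects: relaxation to a stationary state}, arXiv:1507.04529.

\bibitem{kaz} R. Kazakevi\v{c}ius and J. Ruseckas, Physica A {\bf 438}, 210 (2015), arXiv:1506.09059.

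\bibitem{sro16} T. Srokowski, {\it Escape process in systems characterised by stable noises and position-dependent resting times},
arXiv:1607.01241.

\bibitem{dfg} R. Douc, G. Fort, and A. Guillin, Stochastic Process. Appl. {\bf 119}, 897 (2009).

\bibitem{sap} N. Sandri\'c, A. Arapostathis, and G. Pang, {\it Subexponential upper and lower bounds in Wasserstein distance for
Markov processes}, arXiv:1907.05250.

\bibitem{laf} L. Lafleche, {\it Fractional Fokker-Planck equation with general confinement force}, arXiv:1803.02672.

\bibitem{bm} M. Bre\v{s}ar and A. Mijatovi\'c, {\it Subexponential lower bounds for $f$-ergodic Markov processes}, arXiv:2403.14826.

\bibitem{bms} M. Bre\v{s}ar, A. Mijatovi\'c, and N. Sandri\'c, {\it Stability of storage processes with general release rates},
arXiv:2511.14379.

\bibitem{kem} J. Kemppainen and R. Zacher, {\it Long-time behaviour of non-local in time Fokker-Planck equations via the entropy method},
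arXiv:1708.04572.

\bibitem{koc} A. N. Kochubei, Yu. Kondratiev, and J. L. da Silva, {\it Random time change and related evolution equations: time
asymptotic behavior}, arXiv:1901.10015.

\bibitem{split} K. B. Athreya and P. Ney, Trans. Amer. Math. Soc. {\bf 245}, 493 (1978); E. Nummelin, Z. Wahrsch. Verw. Gebiete
{\bf 43}, 309 (1978).

\bibitem{loc} E. L\"ocherbach and V. Rabiet, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 53}, 1136 (2017).

\bibitem{rog} B. A. Rogozin, Theory Probab. Appl. {\bf 18}, 662 (1973); R. Gr\"ubel, Z. Wahrsch. Verw. Gebiete {\bf 64}, 341 (1983).

\bibitem{sar} O. Sarig, Invent. Math. {\bf 150}, 629 (2002); S. Gou\"ezel, Israel J. Math. {\bf 139}, 29 (2004).

\bibitem{mai} F. Mainardi, A. Mura, and G. Pagnini, Int. J. Differ. Equ. {\bf 2010}, 104505 (2010).

\bibitem{asm} S. Asmussen, {\it Applied Probability and Queues}, 2nd ed. (Springer, New York, 2003), Chaps. VI and VII.

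\bibitem{lan} N. S. Landkof, {\it Foundations of Modern Potential Theory} (Springer, Berlin, 1972), Chap. I.

\bibitem{gls} G. Gripenberg, S.-O. Londen, and O. Staffans, {\it Volterra Integral and Functional Equations}
(Cambridge University Press, Cambridge, 1990), Chap. 2, Theorem 4.1.

\end{thebibliography}

\end{document}
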